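\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Negative ions of bosonic atoms]{Negative ions of bosonic atoms with an arbitrary nuclear charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosonic electrons in the Coulomb field of a nucleus of charge $Z$. By Zhislin's theorem they are bound if $Z>N-1$. Our main result is that binding also holds at the endpoint $Z=N-1$, for every $N$: each neutral bosonic atom binds a further electron. This was known for $Z=1$, for $Z=2$ and for sufficiently large $Z$, and it settles a question left open by Goto. We obtain explicit lower bounds for the excess charge and the electron affinity, and we deduce that a ground state exists at every critical charge. We also show that binding at the endpoint can fail for molecules.
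\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the existence of negative ions in the absence of the Pauli principle. The system consists of $N$ bosonic electrons and a fixed nucleus of charge $Z>0$, and its Hamiltonian in $L^2(\R^{3N})$ is
\begin{equation}\label{ham}
H(N,Z)=\sum_{j=1}^N\Big(-\frac12\Delta_j-\frac{Z}{|x_j|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}\,.
\end{equation}
A distant electron sees the net charge $Z-(N-1)$, and Zhislin \cite{Z} proved that the system is bound whenever this charge is positive. For a singly charged negative ion, $Z=N-1$, the Coulomb tail disappears, and binding depends on the inner structure of the neutral atom. Roughly speaking, we show that a neutral bosonic atom never screens its nucleus well enough to keep a further electron from being bound.

Such a statement is false for ordinary electrons: Liang \cite{L} recently proved that the ion $\mathrm{He}^-$ is not bound. For bosons, the case $Z=1$ is Bethe's classical result on $\mathrm H^-$ \cite{Be}, and the case $Z=2$ is due to Hogreve \cite{Ho}. For large $Z$ one can use Hartree theory. By the results of Benguria and Lieb \cite{BL} and Solovej \cite{So}, the maximal number of bound electrons is $t_cZ+o(Z)$, where $t_c\approx1.21$ \cite{Bau}, and Bach's analysis of the ionization energies \cite{Bac} gives binding at $Z=N-1$ for all sufficiently large $N$. These asymptotic results do not cover the intermediate charges. Goto \cite{Go} proved that a bosonic atom or molecule of total nuclear charge $N-1$ has no ground state if its $N$th electron has zero binding energy, and pointed out that it is unknown whether this situation occurs for some $N$. We prove that it never occurs for atoms, and that it does occur for molecules.

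We fix some notation. All functions are real-valued, $\R_+:=(0,\infty)$, and the bilinear form of a semibounded self-adjoint operator $A$ is written $A[\cdot,\cdot]$. Inequalities between operators are meant in the sense of forms. We set $E(N,Z):=\inf\sigma\big(H(N,Z)\big)$ and $E(0,Z):=0$, and we call $H(N,Z)$ \emph{bound} if $E(N,Z)<E(N-1,Z)$. The following facts are classical.
\begin{enumerate}
\item[(A)] The number $E(N,Z)$ does not change if $H(N,Z)$ is restricted to symmetric functions \cite[Section 3.2.4]{LS}. Hence, test functions need not be symmetric.
\item[(B)] There holds $\sigma_{\mathrm{ess}}\big(H(N,Z)\big)=[E(N-1,Z),\infty)$ (HVZ theorem). If $H(N,Z)$ is bound, then $E(N,Z)$ is a simple eigenvalue, and its eigenfunction is symmetric and decays exponentially in the $H^2$ sense, see \cite[Sections XIII.5, XIII.11, XIII.12]{RS}.
\item[(C)] The operator $H(N,Z)$ is bound for $Z>N-1$, see \cite{Z}.
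\end{enumerate}
Our main result reads as follows.

\begin{theorem}\label{main}
Let $N\ge2$ and
\[
Z\ge Z_N:=\min\Big\{N-1,\ \frac{53N-48}{55}\Big\}.
\]
Then $H(N,Z)$ is bound. In particular, $H(Z+1,Z)$ has a discrete eigenvalue for every integer $Z\ge1$. If $N\ge4$, then moreover
\begin{equation}\label{affinity}
E(N-1,Z)-E(N,Z)>\frac{(4Z-N+2)(55Z-53N+48)}{900}\,.
\end{equation}
\end{theorem}

Thus a nucleus of any charge $Z$ binds every number $N\le Z+1+(2Z-5)/53$ of bosons, and the electron affinity of a neutral atom with $Z\ge3$ exceeds $(3Z+1)(2Z-5)/900$. The slope $55/53$ is smaller than the asymptotically optimal value $t_c$. What is new is that there is no error term and no restriction to large $Z$.

The theorem also determines what happens at the binding threshold. A number $Z_c>0$ is called a \emph{critical charge} for $N$ electrons if it is a boundary point of the set of those $Z$ for which $H(N,Z)$ is bound. For $N=2$ there is a ground state at $Z_c$ by \cite{HOS}. For general $N$ this was proved by Gridnev \cite{Gr} and by Bellazzini, Frank, Lieb and Seiringer \cite{BFLS} under assumptions on the location of $Z_c$. For bosonic atoms the assumption of \cite{BFLS} turns out to be always satisfied.

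\begin{cor}\label{threshold}
There is $c>0$ such that, for every $N\ge2$, every critical charge satisfies $Z_c\le(1-c)(N-1)$. Moreover, $E(N,Z_c)$ is an eigenvalue of $H(N,Z_c)$.
\end{cor}

Bose statistics alone does not force binding at the endpoint, as the nuclear charge cannot be distributed arbitrarily.

\begin{theorem}\label{molecule}
There are finitely many distinct points $R_k\in\R^3$ and charges $z_k>0$ with $\sum_kz_k=1$ such that the operator $h:=-\frac12\Delta-\sum_kz_k|x-R_k|^{-1}$ in $L^2(\R^3)$ satisfies
\[
\inf\sigma\big(h\otimes1+1\otimes h+|x_1-x_2|^{-1}\big)=\inf\sigma(h).
\]
\end{theorem}

For $N\ge3$, our test function in the proof of Theorem~\ref{main} is the product of the exact ground state of $N-1$ electrons with a radial function of the last variable. As this ground state is not explicit, the main task is to bound the size of the atom from below, with a good constant and uniformly in $N$. For this we combine the usual virial identity with the cubic one, which Lenzmann and Lewin \cite{LL} used for \emph{upper} bounds on the ionization. The repulsion terms are estimated by Bazley's projection method \cite{Baz} and by a pointwise inequality from \cite{LL}. To make the proof independent of earlier variational computations, we include the known cases $N=2,3$. For $N=2$ we use the test function of Egger, Kerner and Pankrashkin \cite{EKP} for two particles on a half-line, which goes back to Lu and Pan \cite{LP}. The proof of Theorem~\ref{molecule} combines a geometric localization as in \cite{R} with a projection onto the one-electron ground state in the spirit of Hill \cite{Hi}. The virial identities and two auxiliary inequalities are proved in Appendix~\ref{app}.

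\section{Proof of Theorem~\ref{main}}

\subsection{Reduction to a one-dimensional problem}

Write $n:=N-1$ and assume that $H(n,Z)$ is bound. Let $\Psi$ be its normalized ground state, and define $u:\R_+\to[0,\infty)$ by
\begin{equation}\label{defu}
u(r)^2:=r^2\int_{S^2}\int_{\R^{3(n-1)}}\Psi(r\omega,x_2,\dots,x_n)^2\dd x_2\cdots\mathrm{d}x_n\dd\omega .
\end{equation}
Then $u^2$ is the probability density of the distance of an electron from the nucleus. For $g\in H^1_0(\R_+)$ consider the function
\[
\Phi_g(x_1,\dots,x_N):=\Psi(x_1,\dots,x_n)\,\frac{g(|x_N|)}{\sqrt{4\pi}\,|x_N|}\,,
\]
which belongs to $H^1(\R^{3N})$ and satisfies $\|\Phi_g\|=\|g\|_{L^2(\R_+)}$. By Newton's theorem, the mean value of $|x-y|^{-1}$ over the sphere $|x|=r$ equals
\[
\frac1{\max\{r,|y|\}}=\frac1r-\Big(\frac1r-\frac1{|y|}\Big)_+ .
\]
Using the symmetry of $\Psi$ we obtain
\begin{equation}\label{qg}
\begin{split}
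q[g]&:=H(N,Z)[\Phi_g,\Phi_g]-E(n,Z)\|\Phi_g\|^2\\
&\phantom{:}=\frac12\int_0^\infty (g')^2\dd r+(n-Z)\int_0^\infty\frac{g^2}{r}\dd r-n\int_0^\infty U_g\,u^2\dd r,
\end{split}
\end{equation}
where
\[
U_g(r):=\int_0^r\Big(\frac1t-\frac1r\Big)g(t)^2\dd t .
\]
By the min-max principle, $H(N,Z)$ is bound as soon as $q[g]<0$ for some $g$. The function $U_g$ is non-decreasing, so we need to know that $u^2$ is not concentrated too close to the origin. This is the content of the next assertion.

\begin{prop}\label{size}
Let $n\ge2$ and $77(n-1)\le80Z$, and assume that $H(n,Z)$ is bound. Set
\begin{equation}\label{zeta}
\zeta:=Z-\frac{n-1}4>0,\qquad b:=\frac3{2\zeta}\,.
\end{equation}
Then
\[
M:=\int_0^\infty\Big(\frac r{r+b}\Big)^2u(r)^2\dd r>\frac{17}{75}\,.
\]
\end{prop}

\subsection{Size of the atom}

Here we prove Proposition~\ref{size}. Denote $\langle f\rangle:=\int f\,\Psi^2$ and
\[
T:=\|\nabla_1\Psi\|^2,\qquad a:=\big\langle|x_1|^{-1}\big\rangle,\qquad D:=T-2\zeta a+\zeta^2 .
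\]
Since $-\Delta-2\zeta/|x|\ge-\zeta^2$ in $L^2(\R^3)$, one has $D\ge0$.

We start with the usual virial identity (Proposition~\ref{virial} with $m=1$). In view of the symmetry of $\Psi$ it reads
\begin{equation}\label{vir1}
T=Za-\frac{n-1}2\,\big\langle|x_1-x_2|^{-1}\big\rangle .
\end{equation}
We apply Proposition~\ref{bazley} in the variables $x_1,x_2$ with $k=24\zeta/19$. As $18/19\le19/20$, this gives
\[
\big\langle|x_1-x_2|^{-1}\big\rangle
\ge\frac{12}5\,a-\frac{19}{20\zeta}\,T-\frac{18}{19}\,\zeta
\ge\frac a2-\frac{19}{20\zeta}\,D .
\]
The assumption $77(n-1)\le80Z$ is equivalent to $57(n-1)\le80\zeta$. Hence, \eqref{vir1} implies
\[
T\le\zeta a+\frac{19(n-1)}{40\zeta}\,D\le\zeta a+\frac23\,D,
\]
which simplifies to
\begin{equation}\label{Ta}
T+\zeta a\le2\zeta^2 .
\end{equation}

Next we use Proposition~\ref{virial} with $m=2$. With $d:=|x-y|\le|x|+|y|$, its interaction term satisfies, as observed in \cite{LL},
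\[
W_2(x,y)=\frac{\big(|x|x-|y|y\big)\cdot(x-y)}{d^3}
=\frac{|x|+|y|}{2}\cdot\frac{d^2+(|x|-|y|)^2}{d^3}\ge\frac12\,.
\]
Dropping the non-negative angular terms in \eqref{vir} and dividing by $n$ we arrive at
\begin{equation}\label{vir2}
2\int_{\R^{3n}}r_1(\delta_1\Psi)^2\le Z-\frac{n-1}4=\zeta,
\end{equation}
where $r_1:=|x_1|$ and $\delta_1\Psi:=r_1^{-1}\partial_{r_1}(r_1\Psi)$.

By \eqref{defu}, $u(r)$ is the norm of $r\Psi(r\,\cdot,\cdot)$ in $L^2(S^2\times\R^{3(n-1)})$, so $|u'(r)|$ does not exceed the norm of the $r$-derivative of this function. In particular, $u\in H^1_0(\R_+)$. Furthermore, $\|\delta_1\Psi\|^2=\|\partial_{r_1}\Psi\|^2\le T$ and $a=\int_0^\infty r^{-1}u^2\dd r$. Therefore, \eqref{Ta} and \eqref{vir2} yield
\[
\int_0^\infty(u')^2\dd r+\zeta\int_0^\infty\frac{u^2}r\dd r\le2\zeta^2,
\qquad
\int_0^\infty r(u')^2\dd r\le\frac\zeta2\,.
\]
We multiply the first inequality by $1/(2\zeta^2)$ and the second one by $1/\zeta$, and add them. For the normalized function $w(r):=\zeta^{-1/2}u(r/\zeta)$ the result is
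\[
\int_0^\infty\Big[\Big(r+\frac12\Big)(w')^2+\frac{w^2}{2r}\Big]\dd r\le\frac32\,,
\quad\text{while}\quad
M=\int_0^\infty\Big(\frac r{r+3/2}\Big)^2w^2\dd r .
\]
Due to the exponential decay of $\Psi$, Proposition~\ref{halfline} applies to $w$. It gives $\frac32+10M>\frac{113}{30}$, i.e. $M>\frac{17}{75}$, and Proposition~\ref{size} is proved.

\subsection{Existence of discrete eigenvalues}

We now prove Theorem~\ref{main} by induction on $N$. Note that $Z_2=1$, $Z_3=2$ and $Z_N=(53N-48)/55$ for $N\ge4$, and that $Z_N$ increases with $N$. For $N=2,3$ only the value $Z=N-1$ needs to be considered, due to (C). We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

\medskip
\emph{The case $N=2$, $Z=1$.} Here $E(1,1)=-\frac12$ and $u(r)=2re^{-r}$, so that $u''=(1-2/r)u$. Following \cite[Section 2.3]{EKP}, for $\ell>0$ we set
\[
F(r):=\int_0^ru(t)^2\dd t,\qquad \phi(r):=F(r)^{3/4}\chi(r/\ell),\qquad
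\Phi(x_1,x_2):=\frac{u(r_<)\,\phi(r_>)}{4\pi\,r_<\,r_>}\,,
\]
where $r_<$ and $r_>$ are the smaller and the larger of $|x_1|,|x_2|$. The numerator is a compactly supported Lipschitz function of $(|x_1|,|x_2|)$ which vanishes on both axes, hence $\Phi\in H^1(\R^6)$. By Newton's theorem the angular mean of the potential of $H(2,1)$ is $-1/r_<$. Integrating by parts first in $t$ and then in $r$, we find
\begin{align*}
H(2,1)[\Phi,\Phi]+\tfrac12\|\Phi\|^2
&=\int_0^\infty\!\!\int_0^r\Big[\Big(u'(t)^2+\Big(1-\frac2t\Big)u(t)^2\Big)\phi(r)^2+u(t)^2\phi'(r)^2\Big]\dd t\dd r\\
&=\int_0^\infty\big(uu'\phi^2+F(\phi')^2\big)\dd r
=\int_0^\infty\big(F(\phi')^2-F'\phi\phi'\big)\dd r .
\end{align*}
As $0\le F\le1$ and $F'\in L^1\cap L^\infty$, the terms containing $\chi'$ are $O(1/\ell)$. So the last integral tends to $-\frac3{16}\int_0^\infty F^{1/2}(F')^2\dd r<0$ as $\ell\to\infty$, and $H(2,1)$ is bound.

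\medskip
In the remaining cases we use \eqref{qg}. With $b$ from \eqref{zeta} put
\[
s:=\frac r{r+b}\,,\qquad g(r):=s(1-s)=\frac{br}{(r+b)^2}\,.
\]
Using $\mathrm{d}r=b(1-s)^{-2}\dd s$ one computes
\begin{equation}\label{ints}
\int_0^\infty g^2\dd r=\frac b3\,,\qquad
\int_0^\infty\frac{g^2}r\dd r=\frac16\,,\qquad
U_g(r)=\frac{s^2}2-\frac{s^3}3-\frac{s^2(1-s)}3=\frac{s^2}6\,,
\end{equation}
and, since $(g')^2\dd r=b^{-1}(1-s)^2(1-2s)^2\dd s$,
\begin{equation}\label{kin}
\int_0^\infty(g')^2\dd r=\frac2{15b}\,,\qquad\int_0^b(g')^2\dd r=\frac{31}{240b}\,.
\end{equation}

\medskip
\emph{The case $N=3$, $Z=2$.} The operator $H(2,2)$ is bound by (C), and Proposition~\ref{size} applies with $\zeta=7/4$ and $b=6/7$. The function $g$ attains its maximum $1/4$ at $r=b$. Let $\tilde g:=g$ on $(0,b)$ and $\tilde g:=1/4$ on $[b,\infty)$, and set $g_\ell(r):=\tilde g(r)\chi(r/\ell)$ for $\ell>b$. As $\ell\to\infty$, one has
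\[
\int_0^\infty(g_\ell')^2\dd r\to\frac{31}{240b}\,,\qquad
U_{g_\ell}\to U_{\tilde g}\ge U_g\quad\text{pointwise}.
\]
The middle term in \eqref{qg} is absent because $n=Z$. Fatou's lemma and Proposition~\ref{size} give
\[
\limsup_{\ell\to\infty}q[g_\ell]\le\frac{31}{480b}-\frac M3<\frac{217}{2880}-\frac{17}{225}=-\frac1{4800}\,,
\]
so $H(3,2)$ is bound.

\medskip
\emph{The case $N\ge4$.} Now $Z\ge Z_N$ means $55Z\ge53n+5$. Since $Z\ge Z_{N-1}$, the operator $H(n,Z)$ is bound by the induction hypothesis. Moreover, $n<\frac{55}{53}Z<\frac{80}{77}Z$, so Proposition~\ref{size} applies. Inserting \eqref{ints} and \eqref{kin} into \eqref{qg} we obtain
\[
6q[g]=\frac{4\zeta}{15}+n-Z-nM
<\frac{4Z-n+1}{15}-Z+\frac{58n}{75}
=-\frac{55Z-53n-5}{75}\le0 .
\]
Hence, $H(N,Z)$ is bound. As $\|\Phi_g\|^2=b/3=1/(2\zeta)$, it also follows that
\[
E(n,Z)-E(N,Z)\ge-2\zeta\,q[g]>\frac{\zeta\,(55Z-53n-5)}{225}\,.
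\]
This is \eqref{affinity}, and Theorem~\ref{main} is proved.

\begin{remark}
For fermions with at least $N$ spin states, the ground state energies of $N$ and $N-1$ particles are the bosonic ones, because a symmetric spatial function can be multiplied by an antisymmetric spin function. Theorem~\ref{main} therefore holds for such particles as well. It makes no claim about three or more electrons of spin $\frac12$.
\end{remark}

\subsection{Ground states at critical charges}

Let us deduce Corollary~\ref{threshold}. The energies are continuous in $Z$, so the set of $Z$ for which $H(N,Z)$ is bound is open. By Theorem~\ref{main} it contains a neighborhood of $[Z_N,\infty)$. This keeps the critical charges for $N=2,3$ below $N-1$ by a positive amount, while for $N\ge4$ one has $Z_c<Z_N\le\frac{164}{165}(N-1)$. The first claim follows.

For the second claim we use \cite[Theorem 1.1 and Remark 1.1]{BFLS}, which state the following for the operator \eqref{ham} without symmetry restrictions (the factor $\frac12$ in the kinetic energy is removed by scaling). Let $Z_c$ be a critical charge, and let $K\in\{1,\dots,N-1\}$ be the largest integer with $E(N,Z_c)=E(N-K,Z_c)$. If $Z_c<N-K$, then $E(N,Z_c)$ is an eigenvalue of $H(N,Z_c)$.

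As the energy is non-increasing in the number of electrons, one has $E(N-K+1,Z_c)=E(N-K,Z_c)$, i.e. $H(N-K+1,Z_c)$ is not bound. Theorem~\ref{main} forces $Z_c<Z_{N-K+1}\le N-K$, which is the required condition.

\section{Proof of Theorem~\ref{molecule}}

We place a small charge $z$ at the origin and spread the remaining charge over a large sphere of radius $L$. The parameters are chosen in the following order: first a large constant $\kappa\ge5$, then a small $z\in(0,\frac12)$, and finally a large $L\ge4$. We put $R:=\kappa/z$.

\subsection{The one-electron operator}

The uniform probability measure on the sphere $|x|=L$ has the potential $V_L(x):=1/\max\{|x|,L\}$. Approximate it weakly by finitely supported probability measures $\mu$ on the same sphere which are invariant under $x\mapsto-x$. The differences $D_\mu:=\mu*|x|^{-1}-V_L$ tend to zero pointwise off the sphere and are bounded in $L^2(\{|x|\le2L\})$. As the dipole moments vanish, they are uniformly $O(|x|^{-3})$ for $|x|\ge2L$. Hence, they tend to zero in $L^{3/2}(\R^3)$, and by the Sobolev inequality we can fix $\mu$ such that $|D_\mu|\le L^{-1}(-\Delta)$. The operator
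\[
h:=-\frac12\Delta-\frac z{|x|}-(1-z)(V_L+D_\mu)
\]
has the form required in the theorem. Since $L\ge4$, Hardy's inequality gives
\begin{equation}\label{hardy}
h\ge\frac1{16|x|^2}-\frac z{|x|}-(1-z)V_L .
\end{equation}

One has $0\le V_L+D_\mu\le L^{-1}(1-\Delta)$. By the min-max principle, the two lowest eigenvalues of $h$ converge to $-z^2/2$ and $-z^2/8$ as $L\to\infty$. Let $e:=\inf\sigma(h)$, let $\psi$ be the normalized positive ground state, $\Pi$ the orthogonal projection onto $\psi$, and $\Pi^\perp:=1-\Pi$. For large $L$ we then have
\begin{equation}\label{gap}
e\ge-z^2,\qquad h-e\ge\frac{z^2}4\,\Pi^\perp .
\end{equation}
The function $\psi$ is even. So for each Cartesian coordinate $\xi$ the function $\xi\psi$ is orthogonal to $\psi$, and the eigenvalue equation gives $(h-e)[\xi\psi,\xi\psi]=\frac12$. Together with \eqref{gap} this shows that
\begin{equation}\label{moment}
\int|x|^2\psi^2\dd x\le\frac6{z^2}\le\frac{R^2}4\,.
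\end{equation}
For $y\in\R^3$ with $r:=|y|>0$ it follows, again since $\psi$ is even, that $\int|x-y|\,\psi^2\dd x\le(r^2+R^2/4)^{1/2}$. By \eqref{cs} we obtain the first of the two inequalities
\begin{equation}\label{two}
\frac1{|x-y|}\ge\Big(\frac1r-\frac{R^2}{8r^3}\Big)\Pi,
\qquad
\one_{\{|x|\ge r/2\}}\le\frac{2R^2}{r^2}+2\Pi^\perp
\end{equation}
for operators acting in the variable $x$. The second one follows from $\one_S\le2\Pi\one_S\Pi+2\Pi^\perp$ with $S=\{|x|\ge r/2\}$, from \eqref{moment} and from Chebyshev's inequality.

\subsection{Absence of discrete eigenvalues}

Let $\mathcal H$ denote the two-electron operator of Theorem~\ref{molecule}. By the HVZ theorem $\inf\sigma(\mathcal H)\le e$, so we have to show that $\mathcal H\ge e$.

Fix smooth functions $\alpha,\beta:[0,\infty)\to[0,\frac\pi2]$ with $\alpha=0$ on $[0,2]$, $\alpha=\frac\pi2$ on $[4,\infty)$, $\beta=0$ on $[0,\frac12]$ and $\beta=\frac\pi2$ on $[2,\infty)$. With $r_>:=\max\{|x_1|,|x_2|\}$ and $\tau:=|x_1|/|x_2|$ set
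\[
J_0:=\cos\alpha\Big(\frac{r_>}R\Big),\quad
J_1:=\sin\alpha\Big(\frac{r_>}R\Big)\sin\beta(\tau),\quad
J_2:=\sin\alpha\Big(\frac{r_>}R\Big)\cos\beta(\tau).
\]
These functions are Lipschitz with $\sum_kJ_k^2=1$, and for $\Phi\in H^1(\R^6)$ the IMS formula reads
\begin{equation}\label{ims}
(\mathcal H-e)[\Phi,\Phi]=\sum_{k=0}^2(\mathcal H-e-\Lambda)[J_k\Phi,J_k\Phi],
\qquad\Lambda:=\frac12\sum_{k=0}^2|\nabla J_k|^2 .
\end{equation}
One has $\Lambda=0$ for $r_><2R$, and $\Lambda\le C/r_>^2$ with a constant $C$ depending on $\alpha$ and $\beta$ only. We show that each term in \eqref{ims} is non-negative.

On $\supp J_0$ there holds $|x_1-x_2|\le8R$. Using $h\ge e$ for both electrons, we bound the term $k=0$ from below by $\|J_0\Phi\|^2$ times
\[
e+\frac1{8R}-\frac C{R^2}\ge\frac z{8\kappa}-\Big(1+\frac C{\kappa^2}\Big)z^2,
\]
which is positive for small $z$.

On $\supp J_2$ there holds $r:=|x_2|\ge R$, and $\Lambda$ vanishes if $r>4R$ and $|x_1|<r/2$. For fixed $x_2$, the second inequality in \eqref{two} then gives, in the variable $x_1$,
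\[
\Lambda\le\frac C{r^2}\Big(\frac{16R^2}{r^2}+\one_{\{|x_1|\ge r/2\}}\Big)
\le\frac{18CR^2}{r^4}+\frac{2C}{R^2}\,\Pi^\perp .
\]
For large $\kappa$ one has $2C/R^2\le z^2/8$. We apply \eqref{gap} and the first inequality in \eqref{two} in the variable $x_1$, and \eqref{hardy} in the variable $x_2$. This bounds the term $k=2$ from below by $\int\min\{S_1(r),S_2(r)\}(J_2\Phi)^2$, where the ranges of $\Pi^\perp$ and $\Pi$ contribute, respectively,
\begin{align*}
S_1(r)&:=\frac{z^2}8-\frac{18CR^2}{r^4}-\frac zr-\frac1L\,,\\
S_2(r)&:=(1-z)\Big(\frac1r-\frac1L\Big)_++\frac1{16r^2}-\frac{R^2}{8r^3}-\frac{18CR^2}{r^4}\,.
\end{align*}
These functions satisfy
\begin{align*}
S_1(r)&\ge z^2\Big(\frac18-\frac{18C}{\kappa^2}-\frac1\kappa\Big)-\frac1L&&\text{for }r\ge R,\\
S_2(r)&\ge\frac1r\Big(\frac14-\frac18-\frac{18C}R\Big)&&\text{for }R\le r\le L/2,\\
S_2(r)&\ge\frac1{r^2}\Big(\frac1{16}-\frac{R^2}{4L}-\frac{72CR^2}{L^2}\Big)&&\text{for }r\ge L/2 .
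\end{align*}
With $\kappa$, $z$ and $L$ chosen in the order stated above, all three right-hand sides are positive. The term $k=1$ is handled in the same way, with the electrons interchanged. Hence, $\mathcal H\ge e$, and Theorem~\ref{molecule} is proved.

\appendix

\section{Some identities and inequalities for Coulomb systems}\label{app}

The first two propositions below are essentially known, see \cite{LL} and \cite{Baz}, and we prove them in the form used in the main text. For $X=(x_1,\dots,x_n)\in\R^{3n}$ we write $r_j:=|x_j|$ and $\delta_j\psi:=r_j^{-1}\partial_{r_j}(r_j\psi)$, and we denote by $\nabla_j^\perp$ the component of $\nabla_j$ orthogonal to $x_j$.

\begin{prop}[Virial identities]\label{virial}
Let $m\in\{1,2\}$ and
\[
Y(x):=|x|^{m-1}x,\qquad W_m(x,y):=\frac{\big(Y(x)-Y(y)\big)\cdot(x-y)}{|x-y|^3}\,.
\]
If $\Psi$ is an eigenfunction of $H(n,Z)$ with $(1+|X|^2)\Psi\in H^2(\R^{3n})$, then
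\begin{equation}\label{vir}
\sum_{j=1}^n\int\Big[r_j^{m-1}\big(m(\delta_j\Psi)^2+|\nabla_j^\perp\Psi|^2\big)-Zr_j^{m-2}\Psi^2\Big]
+\sum_{i<j}\int W_m(x_i,x_j)\Psi^2=0 .
\end{equation}
For $m=1$ the terms containing derivatives add up to $\|\nabla\Psi\|^2$.
\end{prop}

\begin{proof}
Denote the left-hand side of \eqref{vir} by $\mathcal V[\Psi]$, and consider the antisymmetric operator
\[
\mathcal A:=\sum_{j=1}^n\mathcal A_j,\qquad\mathcal A_j:=Y(x_j)\cdot\nabla_j+\tfrac12\dv Y(x_j).
\]
Let first $\psi\in C_0^\infty(\R^{3n})$. Write $x_j=r\omega$, $f:=r\psi$ and $v(r):=r^m$, and let primes denote $r$-derivatives. Then $r\mathcal A_j\psi=vf'+\frac12v'f$ and $r\Delta_j\psi=f''+r^{-2}\Delta_\omega f$. Both $v$ and $f$ vanish at $r=0$, and $v'''=0$. Integration by parts therefore gives
\[
\int_{\R^3}(-\Delta_j\psi)\,\mathcal A_j\psi\dd x_j
=\int_{S^2}\int_0^\infty\Big(v'(f')^2+\frac v{r^3}|\nabla_\omega f|^2\Big)\dd r\dd\omega ,
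\]
and these are the derivative terms in $\mathcal V[\psi]$. The potential $V$ of $H(n,Z)$ belongs to $W^{1,1}_{\mathrm{loc}}(\R^{3n})$, hence
\[
2\int V\psi\,\mathcal A\psi=\sum_j\int V\,\nabla_j\cdot\big(Y(x_j)\psi^2\big)=-\sum_j\int\psi^2\,Y(x_j)\cdot\nabla_jV,
\]
which produces the remaining terms. Thus $2\langle H(n,Z)\psi,\mathcal A\psi\rangle=\mathcal V[\psi]$.

One has $|W_m(x,y)|\le2(1+|x|+|y|)/|x-y|$. By Hardy's inequality, both sides of the last identity are continuous with respect to the norm $\|(1+|X|^2)\psi\|_{H^2}$. By density the identity extends to $\psi=\Psi$, for which its left-hand side is a multiple of $\langle\Psi,\mathcal A\Psi\rangle=0$. The last claim follows from $\|\delta_j\Psi\|=\|\partial_{r_j}\Psi\|$.
\end{proof}

Bazley's method rests on the following form of the Cauchy--Schwarz inequality. If $W$ is a positive function, $\varphi$ is normalized in $L^2$ with $\int W^{-1}\varphi^2<\infty$, and $\Pi_\varphi$ is the orthogonal projection onto $\varphi$, then
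\begin{equation}\label{cs}
W\ge\Big(\int W^{-1}\varphi^2\Big)^{-1}\Pi_\varphi .
\end{equation}

\begin{prop}\label{bazley}
For every $k>0$ there holds, in $L^2(\R^6)$,
\[
\frac1{|x_1-x_2|}\ge\frac65\Big(\frac1{|x_1|}+\frac1{|x_2|}\Big)-\frac3{5k}(-\Delta_1-\Delta_2)-\frac{3k}4\,.
\]
\end{prop}

\begin{proof}
Let $\varphi:=\pi^{-1}k^3e^{-k(|x_1|+|x_2|)}$. The spectrum of the hydrogen atom shows that
\[
S:=\sum_{j=1}^2\Big(-\Delta_j-\frac{2k}{|x_j|}+k^2\Big)\ge\frac{3k^2}4\,(1-\Pi_\varphi).
\]
The angular mean of $|x_1-x_2|$ is $r_>+r_<^2/(3r_>)$, which leads to the standard value $\int|x_1-x_2|\,\varphi^2=35/(16k)$. By \eqref{cs} one has $|x_1-x_2|^{-1}\ge\frac{16k}{35}\Pi_\varphi\ge\frac{9k}{20}\Pi_\varphi$. Consequently,
\[
\frac1{|x_1-x_2|}+\frac3{5k}\,S\ge\frac{9k}{20}\,,
\]
and this is the claimed inequality.
\end{proof}

We conclude with the one-dimensional inequality which turns the two virial bounds into a lower bound on the size of the atom.

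\begin{prop}\label{halfline}
Let $w\in H^1_0(\R_+)$ with $\|w\|_{L^2(\R_+)}=1$ and $\int_0^\infty r\big(w^2+(w')^2\big)\dd r<\infty$. Then
\[
\int_0^\infty\Big[\Big(r+\frac12\Big)(w')^2+\frac{w^2}{2r}+10\Big(\frac r{r+3/2}\Big)^2w^2\Big]\dd r>\frac{113}{30}\,.
\]
\end{prop}

\begin{proof}
Consider the following functions of $r$:
\[
p:=r+\frac12\,,\qquad s:=\frac r{r+3/2}\in(0,1),\qquad G:=\frac14+2s+2s^2+3s^3 .
\]
For $w\in C_0^\infty(\R_+)$ we expand the square in $\int_0^\infty p\,\big(w'-w/r+Gw/p\big)^2\dd r\ge0$ and integrate the mixed term by parts. This gives
\begin{equation}\label{riccati}
\int_0^\infty\Big(p(w')^2+\frac{w^2}{2r}\Big)\dd r\ge\int_0^\infty Bw^2\dd r,
\qquad B:=\frac{\mathrm dG}{\mathrm dr}+\frac{2G-\frac12}r-\frac{G^2}p\,.
\end{equation}
The function $B$ is bounded, so \eqref{riccati} extends by density to all $w$ as in the statement. It remains to show that $B+10s^2>113/30$ pointwise. Using
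\[
\frac{\mathrm ds}{\mathrm dr}=\frac23(1-s)^2,\qquad\frac1r=\frac{2(1-s)}{3s}\,,\qquad\frac1p=\frac{2(1-s)}{1+2s}\,,
\]
one obtains
\begin{gather*}
B+10s^2=4+\frac{40}3s^2-\frac{40}3s^3+6s^4-\frac{2(1-s)}{1+2s}\,G^2,\\
G^2=\frac1{16}+s+5s^2+\frac{19}2s^3+16s^4+12s^5+9s^6 .
\end{gather*}
It follows that $120(1+2s)\big(B+10s^2-\frac{113}{30}\big)=P(s)$ with
\[
P(s):=13-169s+640s^2+520s^3-4040s^4+2400s^5+720s^6+2160s^7 .
\]
A comparison of coefficients shows that
\begin{align*}
100P(s)&=(40s^2-27s+3)^2\,(135s^3+227s^2+374s+128)\\
&\quad+400s^6+1105s^5+947s^4+s\,(1633s^2-1487s+470)+148 .
\end{align*}
The last quadratic polynomial is positive because $1487^2<4\cdot1633\cdot470$. Hence, $P(s)>0$ for all $s\ge0$, as required.
\end{proof}

\end{document}
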